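\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Lhat}{\widehat{L}}
\newcommand{\Dhat}{\widehat{D}}
\newcommand{\Otilde}{\widetilde{\mathcal{O}}}
\newcommand{\Omegatilde}{\widetilde{\Omega}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Ht}{H_{\T}}
\newcommand{\Hdel}{H_{\mathcal{D}}}
\newcommand{\Hmd}{H_{\mathcal{MD}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cone}{Cone}

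\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The Existence and Uniqueness of Higher Logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every $p\ge 1$, the $p$th higher logarithm of Hain and
MacPherson exists as a multivalued Deligne cohomology class on the whole
generic part $G^p_\bullet$ of the grassmannians. Hain had constructed it on a
Zariski open subset. It comes from a unique alternating class in the
cohomology defined by extensions of Tate variations, and this class spans the
alternating part of that cohomology in all degrees and all twists $\le p$. We
also show that the skew symmetrized symbol of every higher logarithm,
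including that of Hanamura and MacPherson, is modulo products an explicit
multiple of the symbol of Goncharov's Grassmannian polylogarithm. The proofs
rest on a classification of alternating symbols in the Pl\"ucker coordinates
and on a K\"unneth theorem for alternating cochains.
\end{abstract}

\maketitle

\section{Introduction}

Let $G^p_q$ be the variety of $GL_p(\C)$ orbits of $(p+q+1)$-tuples of vectors
in $\C^p$, any $p$ of which are linearly independent. Omitting a vector gives
face maps $A_i:G^p_q\to G^p_{q-1}$, and hence a simplicial variety
$G^p_\bullet$ with $G^p_q$ in dimension $p+q$. Its first term $G^p_0$ is the
torus $(\C^\ast)^p$, which carries the form
$\vol_p=d\log x_1\wedge\dots\wedge d\log x_p$.

Following \cite{bms}, Hain and MacPherson \cite{hm} defined two versions of
the $p$th higher logarithm. A {\it $p$-logarithm} is a cochain in the
multivalued de~Rham complex $W_{2p}\Omegatilde^\bullet(G^p_\bullet)$ whose
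coboundary is $\vol_p$. A {\it generalized $p$-logarithm} is a class in the
multivalued Deligne cohomology $\Hmd^{2p}(G^p_\bullet,\Q(p))$ which restricts
to $\vol_p$ on $G^p_0$. They constructed both when $p\le 3$. Hanamura and
MacPherson \cite{ham} constructed $p$-logarithms for all $p$. Hain \cite{hain}
constructed generalized $p$-logarithms for all $p$, but only on a Zariski open
subset $U^p_\bullet$ of $G^p_\bullet$, chosen so that each $U^p_q$ is a
rational $K(\pi,1)$. For the real analogue, Hain and Yang \cite{hy} proved
existence and uniqueness among alternating classes when $p\le 4$, and generic
existence for all $p$. Goncharov constructed cocycles in the ordinary real
Deligne complex for all $p$ \cite{gon:chow}, and there are explicit motivic
cocycles for $p\le 4$ \cite{gon:trilog}, \cite{gr}.

In this paper we remove the passage to $U^p_\bullet$ from Hain's theorem and
prove uniqueness for all $p$. We work with the cohomology
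$\Ht^\bullet(X_\bullet,\Q(k))$ defined by extensions of Tate variations of
mixed Hodge structure, which is suggested in \cite[\S10]{hain}. It maps to
$\Hmd^\bullet$. It needs no base points, so the symmetric groups act on its
cochains over $G^p_\bullet$ and split off an alternating part $s\Ht^\bullet$.
We prove (Theorem~\ref{tate}) that for all $m$ and all $k\le p$
$$
s\Ht^m(G^p_\bullet,\Q(k))\cong
\begin{cases}\Q&(m,k)=(2p,p),\\ 0&\text{otherwise,}\end{cases}
$$
and that the non-zero group is generated by a class which restricts to
$\vol_p$. So there is exactly one alternating higher logarithm in $\Ht$. Its
image in $\Hmd$ is a generalized $p$-logarithm on all of $G^p_\bullet$ which
extends Hain's (Theorem~\ref{exist}).

The uniqueness has a concrete form. Write $[I]$ for $d\log\Delta_I$, where
$\Delta_I$ is the Pl\"ucker coordinate indexed by $I$, and set
\begin{equation}\label{gamma}
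\gamma_p=\sum_{\pi}\sgn(\pi)\,[\pi I_1]\otimes\dots\otimes[\pi I_p],
\qquad I_m=\{m,\dots,m+p-1\},
\end{equation}
where $\pi$ runs over the permutations of $\{0,\dots,2p-1\}$. Up to a non-zero
factor, this is the symbol of the Grassmannian polylogarithm of Goncharov
\cite{gon:simple}; see also \cite{cgr}. We show (Theorem~\ref{compare}) that
the function which occurs in {\it any} $p$-logarithm has skew symmetrized
symbol
$$
\pm\binom{2p-2}{p-1}^{-1}\gamma_p\qquad\text{modulo products.}
$$
This relates the function of Hanamura and MacPherson to Goncharov's. The lack
of such a relation is noted in \cite[\S1.2]{gon:simple} and, recently, in
\cite{rojas}.

Our uniqueness theorem for cohomology classes concerns alternating classes in
$\Ht$. We do not determine the non-alternating part of $\Ht^{2p}$. Nor do we
determine the group $\Hmd^{2p}$, where a class can also be altered by a
cocycle of single valued logarithmic forms.

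Here is the idea of the proof. Hain's argument does not apply to
$G^p_\bullet$, as $G^p_q$ is not a rational $K(\pi,1)$ when $p\ge 3$ and
$q\ge2$ (Remark~\ref{notkpi}). We therefore never compute the cohomology of an
individual $G^p_q$, or of its Lie algebra. Instead we fix one term
$\Lambda^jL$ of the cochain complex of the Lie algebra and take cohomology in
the simplicial direction. For $j=1$ and weight $\le p$, the only alternating
cochains are the multiples of $\gamma_p$. For $j\ge2$ there are many
alternating cochains, but a K\"unneth theorem shows that they form an acyclic
complex. So $\gamma_p$ extends to a cocycle, uniquely up to coboundary. A
residue calculation then shows that this cocycle ends in a non-zero multiple
of $\vol_p$.

\medskip
\noindent{\sl Conventions.} Simplicial objects have face maps only, and vector
spaces are over $\Q$ unless stated otherwise. We allow all $q\ge0$ in
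$G^p_\bullet$. The truncation $q\le p$ of \cite{hm} does not change $\Ht^m$ or
$\Hdel^m$ with coefficients in $\Q(p)$ for $m\le 2p$, since both theories
vanish in degree $0$. When multivalued forms occur, we use that truncation and
the lift to universal coverings of \cite[(5.4)]{hm}. As in \cite{hain},
$\Hdel$ is absolute Hodge cohomology. We write $S+a$ and $S-a$ for the result
of adding an element to, or removing one from, a set $S$.

\section{The Lie Algebras of the Generic Grassmannians}\label{lie}

The {\it holonomy Lie algebra} $\g(X)$ of a variety $X$ is the free Lie
algebra on $H_1(X)$ modulo the ideal generated by the image of
$H_2(X)\to\Lambda^2H_1(X)$. It is graded by bracket length, which we call
{\it weight}. Let $L(X)=\bigoplus_{k\ge1}L_k(X)$ be its graded dual and
$(\Lambda^\bullet L(X),\delta)$ its cochain complex. A subscript $k$ denotes
the part of weight $k$. A continuous map induces a homomorphism of holonomy
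Lie algebras, which is determined by its effect on $H_1$. In particular, two
classes which come from a map $S^1\times S^1\to X$ commute. If $X$ is Zariski
open in a grassmannian, we identify $L_1(X)$ with $H^1(X,\Q(1))$. In this case
$\g(X)$ is the weight graded of the Malcev Lie algebra $\p(X,x)$, with $\g_k$
in Hodge weight $-2k$ \cite{morgan}.

For a finite set $S$, let $G^p(S)$ be the variety of generic configurations
$(v_s)_{s\in S}$ in $\C^p$. Put $\g^p(S)=\g(G^p(S))$ and $L^p(S)=L(G^p(S))$;
both are taken to be $0$ unless $0<p<|S|$. Let $D^p(S)$ be the vector space
with basis $[I]$, where $I$ runs over the $p$-element subsets of $S$. Then
$L^p_1(S)\subseteq D^p(S)$ consists of the elements whose coefficients sum to
$0$. Dually, $\g^p_1(S)$ is spanned by elements $t_I$ subject only to
$\sum t_I=0$. We call the sets $I$ {\it letters}, and say that $I$ and $J$ are
{\it adjacent} if $|I\setminus J|=1$.

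Besides the face map $A_s:G^p(S)\to G^p(S-s)$ there is the dual face map
$B_s:G^p(S)\to G^{p-1}(S-s)$, which projects from $v_s$. They satisfy
$A_s^\ast[I]=[I]$ and $B_s^\ast[I]=[I+s]$. Duality of grassmannians is an
isomorphism $G^p(S)\cong G^{|S|-p}(S)$ which replaces each letter by its
complement and exchanges $A_s$ with $B_s$.

The following relations are of the kind familiar from the higher braid groups
of \cite{ms}. We shall not need to know whether they form a presentation.

\begin{proposition}\label{relations}
In $\g^p(S)$:
\begin{enumerate}
\item[(a)] $[t_I,t_J]=0$ unless $I$ and $J$ are adjacent;
\item[(b)] each $\zeta_s=\sum_{I\ni s}t_I$ is central;
\item[(c)] if $s\in I$, then $\sum_{b\notin I}[t_I,t_{I-s+b}]=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $|I\setminus J|\ge2$. Take distinct hyperplanes $H,H'$ of $\C^p$.
Choose $v_s$ generic in $H\cap H'$, $H$, $H'$ or $\C^p$ according as $s$ lies
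in $I\cap J$, $I\setminus J$, $J\setminus I$ or none of these. By Rado's
theorem, generic vectors chosen from a family of subspaces are independent
provided that any $m$ of the subspaces span a space of dimension $\ge m$. So
$I$ and $J$ are the only dependent sets with at most $p$ elements. Now pick
$a\in I\setminus J$, $b\in J\setminus I$ and $e\notin H\cup H'$. Adding
$\xi e$ to $v_a$ and $\xi'e$ to $v_b$, where $\xi,\xi'$ run over a small
circle, gives a torus in $G^p(S)$ whose two circles have classes $t_I$ and
$t_J$. This proves (a).

The element $\zeta_s$ is the class of an orbit of the circle action which
rescales $v_s$. Sweeping out any loop by this action gives a torus, which
proves (b). Finally, $\sum_{J\not\ni s}t_J=-\zeta_s$, so (c) follows from (a)
and (b).
\end{proof}

A {\it monomial} is an element $[\dots[t_{I_1},t_{I_2}],\dots,t_{I_k}]$. The
monomials span $\g^p(S)$, and (a) implies:

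\begin{corollary}\label{local}
In a non-zero monomial of weight $k$, each letter after the first is adjacent
to an earlier one. So the union of its letters has at most $p+k-1$ elements,
and their intersection has at least $p-k+1$. \qed
\end{corollary}

For use in Section~\ref{goncharov} we carry along a generic version of $L^p$.
An {\it invariant} is a non-zero $SL_p$-invariant polynomial $\phi$ which is
homogeneous in each $v_s$. A non-constant invariant involves at least $p$ of
the vectors. Let $\Dhat^p(S)$ have as basis the irreducible invariants
$[\phi]$, taken up to scalars, and put $[\phi\psi]=[\phi]+[\psi]$. Let
$\Lhat^p(S)$ be the direct limit of the $L(X)$, where $X\subseteq G^p(S)$ is
defined by the non-vanishing of finitely many invariants. Then $\Lhat^p_1(S)$
is the part of $\Dhat^p(S)$ of total degree $0$. Each such $X$ is stable under
rescaling $v_s$, so the orbit class $\zeta_s$ is central in $\g(X)$.

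Next we construct sections of the face maps. They are the lexicographic
extensions of oriented matroid theory. Let $\mathbf s=(s_1,\dots,s_p)$ be
distinct elements of $S$, and let $0\notin S$. In an invariant $\phi$ of the
vectors indexed by $S+0$, substitute $v_0=\sum a_iv_{s_i}$. Among the
monomials in the $a_i$ which occur, take the one with the least exponent of
$a_p$, then of $a_{p-1}$, and so on. Its coefficient is an invariant
$\phi_{\mathbf s}$ of the same total degree. If $\phi$ does not involve $v_0$,
then $\phi_{\mathbf s}=\phi$. Also
\begin{equation}\label{lex}
(\Delta_{K+0})_{\mathbf s}=\pm\Delta_{K+s_i},
\quad\text{where $i$ is least with }s_i\notin K.
\end{equation}

\begin{proposition}\label{sections}
Let $X\subseteq G^p(S+0)$ be defined by the non-vanishing of finitely many
invariants $\phi$, among them all the minors. Let $X'\subseteq G^p(S)$ be
defined by the non-vanishing of the $\phi_{\mathbf s}$. Then $A_0$ has a
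continuous section $\sigma_{\mathbf s}:X'\to X$ which acts on $H^1$ by
$[\phi]\mapsto[\phi_{\mathbf s}]$. In particular, all face maps and dual face
maps have continuous sections.
\end{proposition}

\begin{proof}
Put $a_i=\epsilon^{e_i}$ with integers $0<e_1\ll\dots\ll e_p$. Then
$\phi=\epsilon^{d}\phi_{\mathbf s}\,(1+\epsilon r_\phi)$, where $d$ depends on
$\phi$ and $r_\phi$ is a polynomial in $\epsilon$ whose coefficients are
regular on $X'$. Take $\epsilon$ to be a positive continuous function on $X'$
so small that all $|\epsilon r_\phi|<1$. If $X=G^p(S+0)$, then $X'=G^p(S)$ by
\eqref{lex}. The assertion about dual face maps follows by duality.
\end{proof}

\begin{proposition}\label{kernel}
The map $B_u:\g^p(S+u)\to\g^{p-1}(S)$ is surjective, and its kernel $\n(S)$ is
the Lie subalgebra generated by the $t_I$ with $I\subseteq S$. There is a
homomorphism $\n(S)\to\n(S+0)$ which takes $t_I$ to $t_I$.
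\end{proposition}

\begin{proof}
We may assume that $|S|\ge p$. Let $\n'$ be the subalgebra in question. By
parts (a) and (c) of Proposition~\ref{relations} it is an ideal. The map
$\g^p(S+u)/\n'\to\g^{p-1}(S)$ is an isomorphism in weight $1$, and it has a
section by Proposition~\ref{sections}. This section is onto in weight $1$,
hence onto. So $\n'=\n(S)$.

Choose $\mathbf s$ in $S+u$ with $s_1=u$. The letter $K+s_i$ in \eqref{lex}
then always contains $u$. So $\sigma_{\mathbf s}$ takes $t_I$ to $t_I$ when
$I\subseteq S$.
\end{proof}

\begin{remark}\label{notkpi}
The variety $G^3_2$ is the product of $(\C^\ast)^5$ with a family over
$\mathcal M_{0,5}$ of complements of ten lines in the plane. These have $5$
quadruple points and $15$ double points. So
$$
\sum_{j,k}(-1)^j\dim\Gr^W_{2k}H^j(G^3_2)\,t^k
=(1-t)^5(1-2t)(1-3t)(1-9t+21t^2).
$$
If $G^3_2$ were a rational $K(\pi,1)$, the reciprocal of this polynomial would
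be the Hilbert series of the enveloping algebra of $\g(G^3_2)$. This
contradicts Pringsheim's theorem, as the zeros of least modulus are not real.
By Proposition~\ref{sections}, $G^3_2$ is a retract of $G^p_q$ when $p\ge3$
and $q\ge2$. So none of these spaces is a rational $K(\pi,1)$.
\end{remark}

\section{Alternating Cochains}\label{cochains}

An {\it FI-module} \cite{cef} is a functor $M$ from finite sets and injections
to vector spaces. Examples are $L^p_k$, $D^p$, $\Lhat^p_k$ and $\Dhat^p$.
Tensor products are formed pointwise. For a finite set $T$, put
$\Sigma^TM(S)=M(T\sqcup S)$. We write $\Sigma^mM$ when $|T|=m$, and $\Sigma M$
when $m=1$.

Let $C^n(M)$ be the subspace of $M(\{1,\dots,n\})$ on which the symmetric
group acts by the sign character; here $n\ge 0$. The alternating sum $A^\ast$
of the maps induced by the order preserving injections commutes with
projection onto these subspaces \cite[(9.5)]{hm}. It makes $C(M)$ a complex.
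The functor $C$ is exact. In our examples $C^n$ lies in simplicial dimension
$n-1$.

Call $M$ {\it split} if the natural map $M\to\Sigma M$ has a left inverse $h$
as a map of FI-modules. Tensor products, shifts, direct sums and direct
summands of split modules are split. If $M$ is split, then $C(M)$ is acyclic.
Indeed, applying $h$ to the first point gives maps $C^{n+1}(M)\to C^n(M)$ with
$hA^\ast+A^\ast h=1$.

\begin{definition}
Let $p\ge1$. An FI-module $M$ is {\it $p$-regular} if
\begin{enumerate}
\item[(a)] $M(S)=0$ when $|S|\le p$;
\item[(b)] $\Sigma^pM$ is split;
\item[(c)] for each $T$, the group $\Aut T$ acts trivially on the cohomology
of $C(\Sigma^TM)$.
\end{enumerate}
\end{definition}

The next result is our K\"unneth theorem. The resolution by iterated shifts in
its proof is due to Nagpal \cite{nagpal}; compare \cite{ss}.

\begin{theorem}\label{kunneth}
If $M_1,\dots,M_j$ are $p$-regular and each $C(M_i)$ is acyclic, then
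$C(M_1\otimes\dots\otimes M_j)$ is acyclic.
\end{theorem}

\begin{proof}
Suppose that $M$ satisfies (a). By a {\it resolution} of $M$ we mean a map
from $M$ to a complex $E=(E^0\to E^1\to\cdots)$ of split modules such that
$M(S)\to E(S)$ is a quasi-isomorphism whenever $|S|>p$. A tensor product of
resolutions is a resolution.

If $M$ satisfies (b), it has a resolution. To see this, put $M^0=M$ and
$E^i=\Sigma^pM^i$, and let $M^{i+1}$ be the cokernel of $M^i\to E^i$. Suppose
that $E^i$ is split. Applying $\Sigma^p$ to $M^i\to E^i$ gives, after
exchanging the two sets of extra points, the natural map $E^i\to\Sigma^pE^i$.
This map has a left inverse. So $M^i(S)\to E^i(S)$ is injective for
$|S|\ge p$, and $E^{i+1}$ is a summand of $\Sigma^pE^i$, hence split.

Given any resolution $E$, let $\overline E$ be its quotient which equals
$E(S)$ for $|S|\le p$ and $0$ for $|S|>p$. The kernel of $E\to\overline E$ is
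quasi-isomorphic to $M$, and the total complex $C(\Sigma^TE)$ is acyclic. This
gives $\Aut T$-equivariant isomorphisms
\begin{equation}\label{shift}
H^{i+1}C(\Sigma^TM)\cong H^iC(\Sigma^T\overline E).
\end{equation}
Say that $E$ is {\it symmetric at $T$} if $\Aut T$ acts trivially on
$H^\bullet(\overline E(T))$. Suppose that $E$ is symmetric at all sets larger
than $T$. Then the complexes $C^n(\Sigma^T\overline E)$ with $n\ge2$ are
acyclic, so there is a long exact sequence
\begin{equation}\label{les}
\cdots\to H^iC(\Sigma^T\overline E)\to H^i(\overline E(T))\to
H^i(\overline E(T+1))\to\cdots.
\end{equation}
If $M$ satisfies (c), then $\Aut T$ acts trivially on the outer terms. As its
rational representations are semisimple, it acts trivially on the middle term.
By descending induction, starting from the sets with $|T|>p$, every resolution
of a $p$-regular module is symmetric at all $T$.

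If $E$ is symmetric at all $T$, then \eqref{shift} and \eqref{les} show that
$C(M)$ is acyclic if and only if $E(\emptyset)\to E(\{1\})$ is a
quasi-isomorphism. By the K\"unneth formula for complexes of vector spaces,
both symmetry and this last condition pass to tensor products of resolutions.
\end{proof}

\begin{proposition}\label{regular}
The module $L^p_k$ is $p$-regular and, when $p\ge2$, $\Sigma L^p_k$ is
$(p-1)$-regular. The modules $L^p_k\otimes D^p$ and $\Lhat^p_k\otimes\Dhat^p$
are split.
\end{proposition}

\begin{pf*}
\end{pf*}
\begin{proof}
Condition (a) is clear. For (b), use $\sigma_{\mathbf s}^\ast$, where
$\mathbf s$ lists the $p$ extra points. It is natural in $S$ because its
effect on $H^1$ is.

By Proposition~\ref{kernel} there is an exact sequence
$$
0\to L^{p-1}_k\xrightarrow{B^\ast}\Sigma L^p_k\to\n_k^\ast\to0 .
$$
The homomorphisms $\n(S)\to\n(S+0)$ are sections of $A_0$ and commute with the
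other face maps and with bijections, as one checks on generators. So
$\n_k^\ast$ and all of its shifts are split. By induction on $|T|$, projection
from $T$ gives a quasi-isomorphism
$$
B_T^\ast:C(L^{p-|T|}_k)\to C(\Sigma^TL^p_k)
$$
for $|T|\le p$. Its image is fixed by $\Aut T$. For $|T|\ge p$ the target is
acyclic by (b). This proves (c), and the assertion about $\Sigma L^p_k$
follows.

Define $h$ on $\ell\otimes[\phi]\in(\Lhat^p_k\otimes\Dhat^p)(S+0)$, with
$\phi$ irreducible, as follows. If $\phi$ involves $v_0$, it is $0$. Otherwise
it is the average of $\sigma_{\mathbf s}^\ast\ell\otimes[\phi]$ over all
$p$-tuples $\mathbf s$ of distinct indices of vectors involved in $\phi$. This
is a natural left inverse, and the same formula works for $L^p_k\otimes D^p$.
\end{proof}

\section{Alternating Symbols}\label{symbols}

Let $\cB_k(X)$ be the dual of the weight $k$ part of the enveloping algebra of
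$\g(X)$. It consists of the {\it integrable} elements of $H^1(X)^{\otimes k}$,
those which are killed by the cup product of any two consecutive factors.
Restriction $\cB_k\to L_k$ is reduction modulo shuffle products.

The first assertion below is due to Goncharov \cite{gon:simple}. We include a
proof.

\begin{lemma}\label{integrable}
The tensor $\gamma_p$ of \eqref{gamma} lies in $\cB_p(G^p_{p-1})$. Reversing
the order of its factors multiplies it by $(-1)^{p-1}$. Its image in
$C^{2p}(L^p_p)$ is non-zero.
\end{lemma}

\begin{proof}
The transposition $(m-1\;\,m)$ fixes every $I_l$ with $l\ne m$. So summing the
coefficients in the $m$th factor kills $\gamma_p$, and
$\gamma_p\in(H^1)^{\otimes p}$. Let $N'$ have $p-2$ elements and let
$c_1,\dots,c_4$ be further points. Writing unions by juxtaposition, the
identity $d\log r\wedge d\log(1-r)=0$ for the cross ratio $r$ of the $c_i$,
projected from $N'$, reads
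\begin{equation}\label{steinberg}
\sum_{\pi\in\mathfrak S_4}\sgn(\pi)\,
[N'c_{\pi1}c_{\pi2}]\wedge[N'c_{\pi1}c_{\pi3}]=0 .
\end{equation}
This gives integrability when $p=2$. For $p\ge3$ and $1\le m<p$, put
$a_i=m-2+i$ and $b_i=a_i+p$ modulo $2p$, where $i=1,2,3$. Then
$I_m=Na_2a_3b_1$ and $I_{m+1}=Na_3b_1b_2$ for some $N$, and the other $I_l$
are fixed by permutations of the $a_i$ and of the $b_i$. Apply
\eqref{steinberg} to $N'=Na_3$ and the points $a_2,b_1,b_2,b_3$. It shows
that, after alternation in the $b_i$, the form $[I_m]\wedge[I_{m+1}]$ is a
combination of
$$
[Na_3a_2b_1]\wedge[Na_3a_2b_2]\quad\text{and}\quad
[Na_3b_1b_2]\wedge[Na_3b_1b_3].
$$
These are fixed by $(a_2\,a_3)$ and $(a_1\,a_2)$ respectively, so alternation
in the $a_i$ kills them.

The permutation $i\mapsto-i$ modulo $2p$ reverses $I_1,\dots,I_p$ and has sign
$(-1)^{p-1}$. This gives the second assertion. Consecutive letters in each
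term of $\gamma_p$ are adjacent, and the only orderings of $I_1,\dots,I_p$
with this property are the given one and its reverse. So for $p\ge2$ the value
of $\gamma_p$ on $[\dots[t_{I_1},t_{I_2}],\dots,t_{I_p}]$ is $2$. Clearly
$\gamma_1\ne0$.
\end{proof}

We write $\gamma_p$ also for its image in $L^p_p$. The next theorem is proved
in Section~\ref{proof_class}.

\begin{theorem}\label{class}
If $k<p$, then $C(L^p_k)=0$. The complex $C(L^p_p)$ is one dimensional,
spanned by $\gamma_p\in C^{2p}$.
\end{theorem}

\begin{corollary}\label{class_shift}
Let $p\ge2$. If $k<p-1$, then $C(\Sigma L^p_k)=0$. The complex
$C(\Sigma L^p_{p-1})$ is spanned by $B^\ast\gamma_{p-1}$.
\end{corollary}

\begin{proof}
Suppose that $k<p$ and that $f\in L^p_k(S+u)$ is alternating in $S$. By
Corollary~\ref{local}, a non-zero monomial of weight $k$ in the $t_I$ with
$I\subseteq S$ has two points common to all of its letters. It is fixed by
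their transposition, so $f$ vanishes on it. By Proposition~\ref{kernel}, $f$
lies in $B_u^\ast L^{p-1}_k(S)$. Now apply Theorem~\ref{class}.
\end{proof}

We now define a residue operation which relates $\gamma_p$ to $\gamma_{p-1}$.
Let $k\ge2$, and let $\kappa:L^p_k\to L^p_{k-1}\otimes D^p$ be dual to the
bracket $\g_{k-1}\otimes\g_1\to\g_k$. For a point $u$, put
$\rho_u(\ell\otimes[\phi])=d\cdot\ell$, where $d$ is the degree of $\phi$ in
$v_u$. Then $\rho_uA_u^\ast=0$. Also $\rho_u\kappa=0$, since $\zeta_u$ is
central. Taking $u$ to be the first point gives maps
$$
\rho:C^n(\Sigma^T(L^p_{k-1}\otimes D^p))\to C^{n-1}(\Sigma^{T+u}L^p_{k-1})
$$
which anticommute with $A^\ast$. Their source is acyclic by
Proposition~\ref{regular}. So if $f$ is a cocycle in $C^n(\Sigma^TL^p_k)$, we
can write $\kappa f=A^\ast y$, and the class of $\rho y$ depends only on the
class of $f$. This defines
$$
\beta:H^nC(\Sigma^TL^p_k)\to H^{n-2}C(\Sigma^{T+u}L^p_{k-1}).
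$$
The same definition applies to $\Lhat^p$ and $\Dhat^p$. The operation $\beta$
commutes with $B_T^\ast$ and with $L^p\to\Lhat^p$, because $\kappa$ and $\rho$
do.

\begin{proposition}\label{residue}
For $p\ge2$, $\displaystyle\beta(\gamma_p)=\pm\frac{2(2p-3)}{p-1}\,
B^\ast\gamma_{p-1}$.
\end{proposition}

\begin{proof}
Reversal multiplies a Lie element $X$ of weight $p-1$ by $(-1)^p$. So
$\gamma_p([X,t_J])=2\gamma_p(Xt_J)$ by Lemma~\ref{integrable}. That is,
$\kappa\gamma_p$ is the tensor $2\gamma_p$, with its last factor regarded as
an element of $D^p$. We may take $y=2h\gamma_p$, where $h$ is the map in the
proof of Proposition~\ref{regular}. By Corollary~\ref{class_shift},
$\rho h\gamma_p=c\,B^\ast\gamma_{p-1}$ for some $c$.

We compute $h\gamma_p$ as a tensor. The terms of $\gamma_p$ are indexed by the
orderings $(x_0,\dots,x_{p-1},y_1,\dots,y_p)$ of the $2p$ points. The $m$th
letter of such a term is $\{x_m,\dots,x_{p-1},y_1,\dots,y_m\}$, and the last
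is $J=\{y_1,\dots,y_p\}$. The map $h$ kills the term if $0\in J$. Otherwise
$0=x_i$ for some $i$, and $h$ is an average over the orderings $\mathbf s$ of
$J$. By \eqref{lex}, for each $m\le i$ it replaces $0$ in the $m$th letter by
the element $\mu_m$ of $\{y_{m+1},\dots,y_p\}$ which comes first in
$\mathbf s$. Consecutive letters of the resulting words are equal or adjacent.

Label the points other than $0$ and $u$ as
$u',w,a_1,\dots,a_{p-2},b_1,\dots,b_{p-2}$, and put
$$
W_m=\{a_m,\dots,a_{p-2},u',u,b_1,\dots,b_{m-1}\},\qquad 1\le m\le p-1.
$$
Evaluate $\rho h\gamma_p$ and $B^\ast\gamma_{p-1}$ on the monomial with these
letters. As in the proof of Lemma~\ref{integrable}, only the word
$W=W_1\cdots W_{p-1}$ and its reverse contribute, and they contribute equally,
since both tensors are alternating in the points other than $u$. So $\pm c$ is
the sum, over all $J\ni u$, of the coefficient of $W\otimes[J]$ in
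$h\gamma_p$.

This coefficient is $0$ if $u'\in J$, for then $(u\,u')$ fixes $W\otimes[J]$.
Suppose that $u'\notin J$. The only points common to all the $W_m$ are $u$ and
$u'$. So a term which contributes has $y_1=u$ and $x_{p-1}=u'$, and thus
$i\le p-2$. For $i=0$ there is one such term, with ordering
$$
(0,a_1,\dots,a_{p-2},u',u,b_1,\dots,b_{p-2},w).
$$
Let $1\le i\le p-2$. Comparing $W_i$ with $W_{i+1}$ gives $\mu_i=a_i$. As
$a_i\notin W_{p-1}$, we have $a_i=y_p$. As $a_i\in W_1$, we have $\mu_1=a_i$,
and hence $\mu_m=a_i$ for all $m\le i$. So again there is one term. Its
ordering is
$$
(w,a_1,\dots,a_{i-1},0,a_{i+1},\dots,a_{p-2},u',u,b_1,\dots,b_{p-2},a_i),
$$
which differs from the previous one by a $3$-cycle and so has the same sign.
It yields $W$ exactly when $y_p$ precedes $y_2,\dots,y_{p-1}$ in $\mathbf s$,
that is, for a proportion $1/(p-1)$ of the $\mathbf s$. Therefore
$\pm c=1+(p-2)/(p-1)$.
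\end{proof}

\begin{corollary}\label{generic}
The cocycle $\gamma_p$ is not a coboundary in $C(\Lhat^p_p)$.
\end{corollary}

\begin{proof}
Otherwise, applying $\beta$ a total of $p-1$ times would make
$B_T^\ast\gamma_1$ a coboundary in $C^2(\Sigma^T\Lhat^p_1)$, where $|T|=p-1$.
But $B_T^\ast\gamma_1\ne0$, while $C^1(\Sigma^T\Lhat^p_1)=0$.
\end{proof}

\section{The Main Theorem}

The alternating cochains of $G^p_\bullet$ with values in the complexes
$\Lambda^\bullet L$ form a double complex $C(\Lambda^\bullet L^p)$. The term
$C^n(\Lambda^jL^p)$ is present for $n>p$ and has total degree $n-1+j$. In
weight $p$ the only cochains on the torus $G^p_0$ are the multiples of
$\vol_p\in\Lambda^pL_1$.

\begin{theorem}\label{main}
The complex $C(\Lambda^\bullet L^p)_k$ is acyclic when $k<p$. When $k=p$ its
cohomology is one dimensional and lies in degree $2p$. It is spanned by a
cocycle $z=(z_1,\dots,z_p)$, where $z_j\in C^{2p+1-j}(\Lambda^jL^p)_p$, with
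$$
z_1=\gamma_p\quad\text{and}\quad z_p=\pm\binom{2p-2}{p-1}\vol_p.
$$
\end{theorem}

\begin{proof}
In weight $0$ the symmetric groups act trivially and $n\ge2$, so the complex
vanishes. Let $1\le k\le p$ and $j\ge2$. Then $(\Lambda^jL^p)_k$ is a direct
summand of a sum of modules $L^p_{k_1}\otimes\dots\otimes L^p_{k_j}$ with all
$k_i<p$. By Theorem~\ref{class}, Proposition~\ref{regular} and
Theorem~\ref{kunneth}, the subcomplex $C(\Lambda^{\ge2}L^p)_k$ is acyclic. The
quotient is $C(L^p_k)$. So Theorem~\ref{class} gives everything except the
formula for $z_p$.

We prove that formula by induction on $p$. It is clear when $p=1$. Let
$p\ge2$, and let $z'$ be the cocycle for $p-1$. Contraction $\iota$ with the
central element $\zeta_u$ anticommutes with $\delta$ and kills the image of
$A_u^\ast$. Taking $u$ to be the first point, it gives maps
$$
\iota:C^n(\Lambda^jL^p)_p\to C^{n-1}(\Lambda^{j-1}\Sigma L^p)_{p-1}
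$$
which anticommute with $A^\ast$. So, after its components are given suitable
signs, $\iota z$ is a cocycle of $C(\Lambda^\bullet\Sigma L^p)_{p-1}$.

Let $y$ be the restriction of the $2$-form $z_2$ to $\g_{p-1}\otimes\g_1$. The
equation $A^\ast z_2=\pm\delta z_1$ gives $A^\ast y=\pm\kappa\gamma_p$, and
$\iota z_2=\pm\rho y$. By Proposition~\ref{residue} and
Corollary~\ref{class_shift}, the component of $\iota z$ in $\Lambda^1$ is
$cB^\ast\gamma_{p-1}$, where $c=\pm2(2p-3)/(p-1)$. Hence $\iota z-cB^\ast z'$
is a cocycle of $C(\Lambda^{\ge2}\Sigma L^p)_{p-1}$. This complex is acyclic
by Corollary~\ref{class_shift} and Theorem~\ref{kunneth}, applied to the
$(p-1)$-regular modules $\Sigma L^p_k$.

A coboundary has no component on $G^p_0$, since $\delta$ vanishes there and
there are no cochains in lower dimensions. Thus
$\iota z_p=\pm cB^\ast z'_{p-1}$. Since
$\iota\,\vol_p=\pm B^\ast\vol_{p-1}\neq0$ and
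$$
\frac{2(2p-3)}{p-1}\binom{2p-4}{p-2}=\binom{2p-2}{p-1},
$$
the formula follows.
\end{proof}

\section{Existence and Uniqueness of Higher Logarithms}

Let $X$ be a non-empty Zariski open subset of a grassmannian. Let $\T(X)$ be
the category of admissible variations of $\Q$ mixed Hodge structure over $X$
whose weight graded quotients are constant sums of Tate structures $\Q(a)$. It
is tannakian, with the graded fiber functor
$$
\omega(\V)=\bigoplus_a\omega_a(\V),\qquad
\omega_a(\V)=\Hom(\Q(-a),\Gr^W_{2a}\V).
$$
Its group is $\mathbb G_m\ltimes\U(X)$, with $\U(X)$ prounipotent. Let
$\cL(X)$ be the graded Lie coalgebra of $\U(X)$. The complex
$(\Lambda^\bullet\cL(X))_k$ computes $\Ext^\bullet_{\T(X)}(\Q,\Q(k))$ and is a
contravariant functor of $X$. For a simplicial variety with such terms, define
$\Ht^\bullet(X_\bullet,\Q(k))$ to be the cohomology of the total complex of
$(\Lambda^\bullet\cL(X_\bullet))_k$. Over $G^p_\bullet$ the alternating
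cochains form a direct summand, whose cohomology we denote by $s\Ht^\bullet$.

Hain and Zucker \cite{hz} proved that taking the fiber at $x$ identifies the
admissible unipotent variations over $X$ with the mixed Hodge structures on
which $\p(X,x)$ acts by a morphism of mixed Hodge structures. So $\U(X)$ is a
semidirect product of $\U(\pt)$ and the group with Lie algebra
$\omega(\p(X,x))$, and there is an exact sequence
\begin{equation}\label{hzseq}
0\to\cL(\pt)\to\cL(X)\to L(X)\to0 .
\end{equation}
It is independent of $x$ and natural in $X$. Indeed, $\g(X)$ is generated in
weight $1$, where the last map is
$d\log:\mathcal O(X)^\times\otimes\Q\to H^1(X,\Q(1))$. In particular, a class
in $\Ht^{2p}(G^p_\bullet,\Q(p))$ restricts on $G^p_0$ to an element of
$(\Lambda^pL(G^p_0))_p=\Q\,\vol_p$.

\begin{theorem}\label{tate}
Let $p\ge1$ and $k\le p$. Then $s\Ht^m(G^p_\bullet,\Q(k))=0$ unless
$(m,k)=(2p,p)$, and restriction to $G^p_0$ is an isomorphism
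$$
s\Ht^{2p}(G^p_\bullet,\Q(p))\cong\Q\,\vol_p .
$$
\end{theorem}

\begin{proof}
By \eqref{hzseq}, the kernel of the surjection
$(\Lambda^\bullet\cL(X))_k\to(\Lambda^\bullet L(X))_k$ has a finite natural
filtration by subcomplexes with graded quotients
$$
(\Lambda^\bullet\cL(\pt))_{k-l}\otimes(\Lambda^\bullet L(X))_l,
\qquad 0\le l<k.
$$
As $l<p$, the alternating cochains of $G^p_\bullet$ with values in these
quotients form acyclic complexes, by Theorem~\ref{main}. So
$s\Ht^\bullet(G^p_\bullet,\Q(k))$ is the cohomology of
$C(\Lambda^\bullet L^p)_k$. Now apply Theorem~\ref{main} again.
\end{proof}

Let $\lambda_p$ be the class which restricts to $\vol_p$. To compare it with
the classes of \cite{hm} and \cite{hain} we need two facts, which are proved
in Section~\ref{proof_comp}.

\begin{proposition}\label{tomd}
There is a map $\Ht^\bullet(G^p_\bullet,\Q(p))\to
\Hmd^\bullet(G^p_\bullet,\Q(p))$ which, in degree $2p$, is compatible with the
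restrictions to $H^p(G^p_0,\Q(p))=\Q\,\vol_p$.
\end{proposition}

\begin{proposition}\label{deligne}
The space $\Hdel^{2p}(G^p_\bullet,\Q(p))$ has dimension at most $1$.
\end{proposition}

\begin{theorem}\label{exist}
For every $p\ge1$, the image of $\lambda_p$ in $\Hmd^{2p}(G^p_\bullet,\Q(p))$
is a generalized $p$-logarithm on all of $G^p_\bullet$. Its restriction to
$U^p_\bullet$ is the class constructed in \cite[(7.8)]{hain}.
\end{theorem}

\begin{proof}
The first assertion follows from Theorem~\ref{tate} and
Proposition~\ref{tomd}. There is a natural map $\Psi:\Hmd\to\Hdel$, which is
an isomorphism over $U^p_\bullet$ \cite[\S9]{hain}. Hain's class corresponds
under $\Psi$ to the restriction of an element of
$\Hdel^{2p}(G^p_\bullet,\Q(p))$ which restricts to $\vol_p$ on $G^p_0$. By
Proposition~\ref{deligne} there is only one such element, so it is the image
of $\lambda_p$.
\end{proof}

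The alternating sums of the $B_i^\ast$ link the alternating cochains of the
$G^{p'}_\bullet$, $p'\ge p$, with values in $(\Lambda^\bullet\cL)_p$, into a
single complex. This is the cochain complex of Goncharov's bi-Grassmannian
\cite{gon:chern}.

\begin{corollary}
The class $\lambda_p$ extends uniquely to an alternating class on the
bi-Grassmannian.
\end{corollary}

\begin{proof}
Each row with $p'>p$ is acyclic by Theorem~\ref{tate}, and only finitely many
rows contribute to each degree. So restriction to the row $p'=p$ is a
quasi-isomorphism.
\end{proof}

\section{Proof of Theorem \ref{class}}\label{proof_class}

We pass to the dual grassmannian, and put $r=|S|-p$. In view of
Lemma~\ref{integrable}, it suffices to prove the following statement.

\smallskip
{\it If $|S|\ge r+k$ and $f\in L^r_k(S)$ is alternating and non-zero, then
$r=k$, $|S|=2k$, and $f$ is unique up to a scalar.}
\smallskip

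All letters in this section have $r$ elements. We begin with two relations.
Suppose that $I=N+a+a'$ and $J=N+b+b'$, with $a,a',b,b'$ distinct. Bracketing
Proposition~\ref{relations}(c), for $s=a$, with $t_J$ gives
\begin{equation}\label{flip}
[t_J,[t_I,t_{N+a'+b}]]=-[t_J,[t_I,t_{N+a'+b'}]].
\end{equation}
As $t_I$ and $t_J$ commute, the left side also changes sign when $a$ and $a'$
are exchanged. Next, let $Q_i=P-y_i+z_i$ for $i=1,2,3$, where the $y_i\in P$
are distinct and the $z_i\notin P$ are distinct. Then
\begin{equation}\label{tripod}
[t_{Q_3},[t_{Q_2},[t_{Q_1},t_P]]]=0 .
\end{equation}
Indeed, by \eqref{flip} we may replace $P$ by $P-y_1+z_2$, up to sign, and
then $Q_3$ is adjacent to none of the other three letters.

A {\it chain} with $m$ steps is a sequence of letters $P_0,\dots,P_m$ with
$P_i=P_{i-1}-y_i+z_i$, where $z_i$ lies in no earlier letter and
$y_{i+1}\ne z_i$. We say that the $i$th step {\it drops} $y_i$ and {\it adds}
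$z_i$. A dropped point never returns, and the reverse of a chain is a chain.
Letters of a chain which are not consecutive are not adjacent. So all
bracketings of $t_{P_0},\dots,t_{P_m}$, in this order, give the same element
$\langle P_0,\dots,P_m\rangle$, which we also call a chain. Reversal
multiplies it by $(-1)^m$. The {\it support} of a chain is the union of its
letters.

\begin{lemma}\label{chains}
We have $|S|=r+k$, and $f$ is non-zero on some chain.
\end{lemma}

\begin{proof}
Take a monomial on which $f$ is non-zero. At most one point lies in none of
its letters, since $f$ is alternating. So Corollary~\ref{local} shows that
$|S|=r+k$ and that each letter after the first contains a point which lies in
no earlier one. By induction it suffices to prove the following. If
$X=\langle P_0,\dots,P_m\rangle$ and $Q=K+z$, with $z$ outside the support of
$X$, then $[X,t_Q]$ is a combination of chains whose supports lie in the
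support of $X$ together with $z$.

The letter $Q$ is adjacent to $P_i$ exactly when $K\subset P_i$. If there is
no such $i$, the bracket is $0$. If there is just one, the bracket is a chain,
up to sign, when $i$ is $0$ or $m$, and it vanishes by \eqref{tripod}
otherwise. In the remaining case $K=P_{i-1}\cap P_i$. Put
$X'=\langle P_0,\dots,P_{i-1}\rangle$ and $X''=\langle P_i,\dots,P_m\rangle$.
Then
$$
[X,t_Q]=[[X',t_Q],X'']+[X',[X'',t_Q]],
$$
and by reversal it suffices to treat the first term. If $i\ge2$, then
\eqref{flip} shows that it equals
$$
-\langle P_0,\dots,P_{i-2},P',Q,P_i,\dots,P_m\rangle,\qquad
P'=P_{i-2}-y_{i-1}+z.
$$
This is a chain: its three new steps drop $y_{i-1},y_i,z$ and add
$z,z_{i-1},z_i$. If $i=1$, the relation $[t_{P_0},\zeta_z]=0$ shows that the
term equals $\sum_{c\in K}\langle P_0-c+z,P_0,\dots,P_m\rangle$, which is a
sum of chains.
\end{proof}

A chain is a {\it geodesic} if no added point is later dropped. Every chain
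with at most two steps is a geodesic. A geodesic runs from $I=N\cup Y$ to
$J=N\cup Z$, where $Y=(y_1,\dots,y_m)$ and $Z=(z_1,\dots,z_m)$ list the
dropped and the added points. Denote it by $\Gamma(Y;Z)$; the set $N$ is
determined by the support. By \eqref{flip} it is alternating in $Y$ and in
$Z$.

\begin{lemma}\label{ends}
If $w\notin I\cup J$, then $[\Gamma(Y;Z),t_{K+w}]=0$ unless $K\subset I$ or
$K\subset J$.
\end{lemma}

\begin{proof}
We may assume that $K\subset I\cup J$. If $K$ lies in neither $I$ nor $J$, it
contains some $y_i$. Reorder $Y$ so that $y_i$ is dropped first. Then no
letter of the geodesic contains $K$.
\end{proof}

For $m\ge2$ and $w\notin I\cup J$, let $R$ be the chain from $I$ to $J$ which
drops $y_1,\dots,y_m,w$ and adds $w,z_1,\dots,z_m$. Thus
\begin{equation}\label{detour}
R=[\Gamma(Y;w,z_1,\dots,z_{m-1}),t_J]=[t_I,\Gamma(y_2,\dots,y_m,w;Z)].
\end{equation}
So $R$ is alternating in $Y$ and in $Z$. Write $\Gamma=\Gamma(Y;Z)$. For
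$y\in Y$ and $z\in Z$, \eqref{detour} gives
$$
[\Gamma,t_{J-z+w}]=(-1)^{m-1}(w\,z)R,\qquad
[t_{I-y+w},\Gamma]=(-1)^{m-1}(w\,y)R .
$$
By Lemma~\ref{ends}, the relation $[\Gamma,\zeta_w]=0$ therefore reads
\begin{equation}\label{key}
\sum_{x\in N}\bigl(\Gamma(Y,x;Z,w)-\Gamma(w,Y;x,Z)\bigr)
=(-1)^{m-1}\Bigl(\sum_{y\in Y}(w\,y)-\sum_{z\in Z}(w\,z)\Bigr)R .
\end{equation}
When $m=1$ the same relation holds with right side
$-[[t_{N+y_1},t_{N+z_1}],t_{N+w}]$.

\begin{lemma}\label{straighten}
For $m\ge2$, the element $R_Z=R-\sum_{z\in Z}(w\,z)R$ is a combination of
geodesics with $m+1$ steps and the same support as $R$.
\end{lemma}

\begin{proof}
Work modulo the span of these geodesics, which is stable under permutations of
$Y\cup Z+w$. Define $R_Y$ in the same way as $R_Z$. Then $R_Y$ is alternating
in $Y+w$, $R_Z$ is alternating in $Z+w$, and $R_Y\equiv R_Z$ by \eqref{key}.
So their common class is alternating in $Y\cup Z+w$. It is therefore a
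multiple of the class of the alternation of $R$ over this set. The permutation
which exchanges each $y_i$ with $z_{m+1-i}$ has sign $(-1)^m$. It reverses the
chain $R$, and so multiplies it by $(-1)^{m+1}$. Hence the alternation of $R$
is zero.
\end{proof}

\begin{lemma}\label{geodesic}
The functional $f$ is non-zero on some geodesic.
\end{lemma}

\begin{proof}
Among the chains $X$ with $f(X)\ne0$, choose one whose longest geodesic final
segment has the greatest number $m$ of steps. Suppose that $X$ is not a
geodesic. Then $m\ge2$, and the step before this segment adds a point $w$
which is later dropped. By \eqref{detour}, the last $m+1$ steps of $X$ form an
element $\pm R$ as above. If $X=\pm R$, then $f(R_Z)=(m+1)f(R)\ne0$, and
Lemma~\ref{straighten} contradicts the choice of $X$.

Otherwise $X=\pm[X',R]$, where $X'=\langle P_0,\dots,P_l\rangle$. The supports
of $X'$ and $R$ meet in $K=P_l\cap I$, which is disjoint from $Z+w$. So
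$f([X',R_Z])=(m+1)f([X',R])\ne0$. By Lemma~\ref{straighten},
$f([X',\Gamma'])\ne0$ for some geodesic $\Gamma'$ with $m+1$ steps and the
same support as $R$. Each $P_i$ with $i<l$ has two points outside this
support, so $t_{P_i}$ commutes with $\Gamma'$. Hence $[t_{P_l},\Gamma']\ne0$.
By Lemma~\ref{ends}, after reversing $\Gamma'$ if necessary, its first letter
has the form $K+x$. Reorder its dropped points so that $x$ is not dropped
first. Then $P_0,\dots,P_l$, followed by the letters of $\Gamma'$, is a chain
on which $f$ is non-zero. This again contradicts the choice of $X$.
\end{proof}

We can now finish the proof. The letters of a geodesic of weight $k$ have
$r-k+1$ common points. As $f$ is alternating, Lemma~\ref{geodesic} shows that
this number is $0$ or $1$.

Suppose that $r=k-1$. Then $k\ge3$, because $\g^0(S)=0$ and $\g^1(S)$ is
abelian. Apply $f$ to \eqref{key} with $m=k-2$, so that $N=\{x\}$. The right
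side gives $0$: this is clear if $m\ge2$, and follows from the Jacobi identity
if $m=1$. The two geodesics on the left differ by a cycle of even length
$2m+2$, which is an odd permutation. So $2f(\Gamma(Y,x;Z,w))=0$. Every
geodesic of weight $k$ has this form, which contradicts Lemma~\ref{geodesic}.

Hence $r=k$ and $|S|=2k$. The geodesics of weight $k$ are permuted
transitively by $\Aut S$. So Lemma~\ref{geodesic} shows that an alternating
functional is determined by its value on one of them. \qed

\section{Proofs of Propositions \ref{tomd} and \ref{deligne}}
\label{proof_comp}

\begin{proof}[Proof of Proposition \ref{tomd}]
Let $\widetilde X\to X$ be a universal covering of a Zariski open subset of a
grassmannian, and $\p$ the Malcev Lie algebra of its deck group. Write
$\cC(\p,M)=\Hom^{cts}(\Lambda^\bullet\p,M)$. We extend the complex which
defines $\Hmd$ (see \cite[\S9]{hain}) to coefficients in a variation
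$\V\in\T(X)$.

Let $V$ be the $\p$-module of flat rational sections of $\V$ over
$\widetilde X$. The Hodge filtration splits the weight filtration of
$\V\otimes\mathcal O_X$, and so identifies this bundle with
$\omega(\V)\otimes\mathcal O_X$. By Griffiths transversality and
admissibility, the connection form lowers the grading by $1$ and has
logarithmic entries. The flat sections are thus given by iterated integrals,
and
$$
V\otimes\Omegatilde^\bullet(X)=\omega(\V)\otimes\Omegatilde^\bullet(X)
$$
compatibly with the weight filtrations. Call this complex
$\Omegatilde^\bullet(\V)$. Let $F^p\Omegatilde^\bullet(\V)$ be the sum of the
$\omega_a(\V)\otimes\Omegatilde^b(X)$ with $a+b\ge p$; it is a subcomplex of
$\p$-modules. Put
\begin{multline*}
MD(X,\V(p))=\cone\Bigl(W_{2p}\cC(\p,V)\oplus
W_{2p}\cC(\p,F^p\Omegatilde^\bullet(\V))\\
\to W_{2p}\cC(\p,\Omegatilde^\bullet(\V))\Bigr)[-1].
\end{multline*}
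For $\V=\Q$ this is the multivalued Deligne complex. It is natural in
$\widetilde X\to X$. It is exact in $\V$, since $\omega$ is exact and
morphisms are strict for $W$. We extend it to direct limits of variations. A
morphism $\Q(-p)\to\V$ gives an invariant element of $W_{2p}V$ which lies in
$F^p$, and hence a $0$-cocycle of $MD(X,\V(p))$.

Let $\K^\bullet(X)$ be the algebraic de~Rham complex of $\U(X)$, on which
$\U(X)$ acts by left translation and $\mathbb G_m$ by conjugation. It is a
resolution of $\Q$ by direct limits of objects of $\T(X)$, it is natural in
$X$, and $\Hom(\Q(-p),\K^\bullet(X))=(\Lambda^\bullet\cL(X))_p$. So we have
natural chain maps
$$
(\Lambda^\bullet\cL(X))_p\longrightarrow MD(X,\K^\bullet(X)(p))
\longleftarrow MD(X,\Q(p)),
$$
of which the second is a quasi-isomorphism. Applying them to $G^p_\bullet$
gives the required map.

Project each cone onto its first summand and pass to $\Gr^W_{2p}$. The diagram
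becomes the weight $p$ part of
$$
\omega(\K^\bullet)^{\U(X)}\longrightarrow\cC(\g(X),\omega(\K^\bullet))
\longleftarrow\Lambda^\bullet L(X),
$$
which computes restriction from the cohomology of $\U(X)$ to that of $\g(X)$.
For $X=G^p_0$ this is the asserted compatibility, as $H^p(\p)=H^p(G^p_0)$ is
pure of weight $2p$.
\end{proof}

The next argument is close to the descent of the Chern class in \cite{hy}.

\begin{proof}[Proof of Proposition \ref{deligne}]
The group $\Hdel^{2p}(G^p_\bullet,\Q(p))$ is an extension of
$\Hom(\Q(-p),H^{2p})$ by $\Ext^1(\Q(-p),H^{2p-1})$. So it suffices to show
that $H^{2p-1}(G^p_\bullet)=0$ and that
$\dim\Gr^W_{2p}H^{2p}(G^p_\bullet)\le1$.

Let $X_n$ be the variety of $n$-tuples of vectors in general position in
$\C^p$, placed in simplicial dimension $n-1$. Then $X_\bullet$ has the
cohomology of a point. We recall the argument, which is borrowed from
\cite{grw}. For $l,n\ge1$, let $X_{l,n}$ be $X_{l+n}$, with the first $l$
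vectors given the discrete topology. The map $X_{l,n}\to X_n$ is a disjoint
union of open inclusions. Each fiber of $X_{\bullet,n}\to X_n$ is acyclic,
since any cycle is coned off by a generic vector. So
$X_{\bullet,\bullet}\to X_\bullet$ is an isomorphism on cohomology.
Concatenation gives a homotopy from this map to the other projection. That one
factors through the discrete simplicial set underlying $X_\bullet$, which is
acyclic for the same reason.

It follows that the augmented object $(X_n)_{n\ge0}$ has no
$GL_p$-equivariant cohomology. For $n>p$ the action is free, with quotient
$G^p_{n-p-1}$. For $n\le p$ it is transitive, and the stabilizer is an
extension of $GL_{p-n}$ by a unipotent group. We obtain a spectral sequence of
mixed Hodge structures
$$
E_1^{n,i}=H^i(BGL_{p-n})\Longrightarrow H^{n+i}(G^p_\bullet),
\qquad 0\le n\le p.
$$
Each face map induces the standard surjection
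$H^\bullet(BGL_{p-n})\to H^\bullet(BGL_{p-n-1})$. So $d_1$ is this surjection
for $n$ even, and is $0$ for $n$ odd. Thus $E_2^{n,i}$, which is pure of
weight $i$, vanishes unless $n$ and $i$ are both even. Finally, $E_2^{0,2p}$
is spanned by the Chern class $c_p$.
\end{proof}

\section{Higher Logarithms and Goncharov's Polylogarithm}\label{goncharov}

For $X$ Zariski open in a grassmannian, $W_{2k}\Otilde(X)$ consists of the
closed iterated integrals of logarithmic $1$-forms of length $\le k$. Taking
the leading term, or {\it symbol}, identifies $\Gr^W_{2k}\Otilde(X)$ with
$\cB_k(X)\otimes\C$ \cite[\S3]{hm}. The symbol does not depend on the choice
of a branch, so the symmetric groups act on symbols. By skew symmetrization we
mean projection onto the alternating part.

\begin{theorem}\label{compare}
Let $Z$ be any $p$-logarithm on $G^p_\bullet$, for instance that of Hanamura
and MacPherson, and let $F\in W_{2p}\Otilde(G^p_{p-1})$ be its function
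component. Then the skew symmetrization of the symbol of $F$ is congruent,
modulo shuffle products, to
$$
\pm\binom{2p-2}{p-1}^{-1}\gamma_p .
$$
The sign does not depend on $Z$.
\end{theorem}

\begin{proof}
Rescale the cocycle $z$ of Theorem~\ref{main} so that $z_p=\vol_p$. The
algebraic de~Rham complex $\cB\otimes\Lambda^\bullet L$ of the prounipotent
group with Lie algebra $\g$ is exact in positive weight. So $z$ is the
coboundary of an alternating cochain $Y$ of weight $p$ with values in this
complex. Let $Y_0\in C^{2p}(\cB_p)$ be its function component. Compare
components in $C^{2p}(\cB_0\otimes L^p_p)$. Since $C^{2p-1}(L^p_p)=0$, the
image of $Y_0$ in $L^p_p$ is $\pm z_1$.

There is a natural map of differential graded algebras
$\cB\otimes\Lambda^\bullet L\to\Gr^W\Omegatilde^\bullet$, which takes $L_1$ to
the corresponding logarithmic forms and kills $L_k$ for $k\ge2$. It takes $z$
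to $\vol_p$. So the images of $Z$ and $Y$ in
$\Gr^W_{2p}\Omegatilde^\bullet(G^p_\bullet)$ differ by a cocycle.

Hain \cite[(7.1)--(7.3)]{hain} proved that $G^p_\bullet$ has a dense open
simplicial subvariety $U^p_\bullet$, stable under rescaling the vectors, such
that each $W_l\Omegatilde^\bullet(U^p_q)$ with $l\ge0$ is a resolution of
$\C$. Each $\Gr^W_{2p}\Omegatilde^\bullet(U^p_q)$ is then exact, so our
cocycle becomes a coboundary on $U^p_\bullet$. Hence the symbol of $F$ differs
from $Y_0$ by $A^\ast e$, for some $e\in\cB_p(U^p_{p-2})\otimes\C$. (When
$p=1$ the two are equal.)

Reduce modulo products and skew symmetrize. By Theorem~\ref{class}, the symbol
of $F$ becomes $c\gamma_p$ for some $c\in\C$. We have shown that
$c\gamma_p\mp z_1$ is a coboundary in $C(\Lhat^p_p)\otimes\C$. It is a
multiple of $\gamma_p$, so it vanishes by Corollary~\ref{generic}.
\end{proof}

\end{document}
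% Before compiling, delete the empty \begin{pf*} \end{pf*} pair after Proposition 3.3.
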